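\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\renewcommand{\t}{\mathfrak{t}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The boundedness of Hamiltonian GKM spaces of given volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamiltonian GKM space, boundedness, complex cobordism, Gromov--Witten invariants}

\begin{abstract}
In 1983, Koll\'ar and Matsusaka proved that polarized projective manifolds are bounded once the two leading coefficients of the Hilbert polynomial are fixed. We prove a symplectic counterpart for {\bf Hamiltonian GKM spaces}. In each dimension, those with integral symplectic class and bounded volume have bounded Betti numbers and lie in finitely many complex cobordism classes. Neither a K\"ahler structure nor monotonicity is assumed. The proof combines a volume inequality, obtained by wall-crossing, with a surjectivity theorem relating equivariant Gromov--Witten invariants to the cohomology of isotropy submanifolds. We close with examples that indicate the limits of the result.
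\end{abstract}

\maketitle

\section{Introduction}

Boundedness theorems are basic to the classification of projective manifolds. Polarized manifolds $(X,H)$ of dimension $n$ with given $H^n$ and $K_X\cdot H^{n-1}$ form a bounded family \cite{KM}, and so do Fano manifolds of dimension $n$ \cite{KMM}. It is natural to ask how much of this survives for symplectic manifolds with Hamiltonian torus actions. Questions of this kind, for monotone symplectic forms, are posed in \cite{GLS,KSZ}.

This paper settles the polarized problem, at the level of Betti numbers and complex cobordism, for {\bf Hamiltonian GKM spaces}. These are the closed connected Hamiltonian $T$-manifolds whose fixed points are isolated and have pairwise linearly independent weights \cite{GKM}. They include toric manifolds and coadjoint orbits, and also manifolds with no invariant K\"ahler structure \cite{Tol}. The fixed points and invariant two-spheres form a graph. Each edge has a {\bf length}, the area of its sphere, and a list of {\bf normal degrees}, which depends on a matching of the weights at its two ends. By a {\bf type} we mean the abstract graph together with these lengths, matchings and degrees.

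Several special cases are known. For toric manifolds, boundedness follows from the finiteness of lattice polytopes of given volume \cite{LZ}. Charton and Kessler \cite{CK} treat monotone GKM spaces of dimension six. The closest work is that of Konstantis, Sabatini and Zoller \cite{KSZ}. They show that monotone spaces of given dimension and Euler characteristic lie in finitely many cobordism classes, provided that the action is GKM$_3$, meaning that any three weights at a fixed point are independent. Their bound on the normal degrees comes from the convex polygons that make up the two-skeleton. A general GKM space has no such polygons. Our main theorem is the following.

\begin{theorem}\label{th:main}
Let $(M,\omega)$ be a Hamiltonian GKM space of dimension $2n$ with $[\omega]$ integral. Put $V=\int_M\omega^n$ and $L=\int_Mc_{n-1}(M)\,\omega$.
\begin{enumerate}
\item The sum of the Betti numbers of $M$ is at most $2^nV$, and $L\le n2^{n-1}V$.
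\item Every edge has a matching whose normal degrees are at most $(6nL)^L$ in absolute value.
\item Given $n$ and an upper bound for $V$, or only for $L$, finitely many types account for all such spaces. In particular they lie in {\bf finitely many complex cobordism classes}.
\end{enumerate}
\end{theorem}

The proof has two independent parts. Section~\ref{sec:volume} bounds the graph in terms of the volume. We blow up all the fixed points formally, by amounts as large as the edges allow, and show that the remaining volume is nonnegative. To do so we cut the graph at a moving level, as in Lerman \cite{Ler} and Guillemin--Zara \cite{GZ}, and carry a Hodge--Riemann condition across the vertices. This follows the plan of McMullen's proof for simple polytopes \cite{McM}. His induction on facets is replaced by a curvature computation from the theory of variations of Hodge structure \cite{Sch}.

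Section~\ref{sec:surj} bounds the normal degrees in terms of $L$. We filter Givental's $J$-functions \cite{Giv} using the moment map, and show that the leading terms fill out the equivariant cohomology of the fixed set of each element of $T$. The filtration is modelled on the action filtration of Floer theory and on Seidel's construction \cite{Sei}. Applied to elements of $T$ that rotate every invariant sphere only slightly, the surjectivity yields exact linear relations among the small rotation angles. A pigeonhole argument then gives the bound. The last step, from normal degrees to Chern numbers, is the method of maximal extensions \cite{Kur,KSZ}.

Two consequences are worth recording. First, finitely many types account for all Hamiltonian GKM actions on a fixed closed symplectic manifold with rational class. This extends, at the level of graphs, McDuff's finiteness theorem for toric structures \cite{McD}. Second, if $[\omega]=c_1$ then $L$ is determined by the Betti numbers, by \eqref{eq:LW} below, so the finiteness theorem of \cite{KSZ} holds without the GKM$_3$ hypothesis. We make no claim about diffeomorphism types, or about actions that are not GKM.

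\section{The volume of a Hamiltonian GKM space}\label{sec:volume}

Throughout, $T$ is a compact torus with Lie algebra $\t$, and $R$ is the ring of real polynomials on $\t$. Actions need not be effective. Cohomology has real coefficients, and a class in $H^{2k}$ is said to have degree $k$. The case $n=1$ of Theorem~\ref{th:main} is trivial, so we assume $n\ge2$. In this section we prove part (1).

\subsection{The GKM graph}

Let $M$ be a Hamiltonian GKM space with moment map $\mu$. Its graph is connected and $n$-valent, and the number of vertices is the sum of the Betti numbers. An oriented edge $e$ from $p$ to $q$ has a sphere $S_e$, a length $\ell_e=\int_{S_e}\omega$, and a weight $\alpha_e$ at $p$. The reversed edge is $\bar e$. We normalize so that
\[
\mu_q-\mu_p=\ell_e\alpha_e .
\]
The other weights $w_i$ at $p$ and $w_i'$ at $q$ can be numbered so that
\begin{equation}\label{eq:matching}
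w_i'=w_i-a_i\alpha_e,\qquad a_i\in\Z,\quad 1\le i\le n-1 .
\end{equation}
Such a numbering is a {\bf matching}, and the $a_i$ are its {\bf normal degrees}. Always $c_1(S_e)=2+\sum a_i$. Write $\eu_p$ for the product of the weights at $p$. The localization formula gives
\[
V=\sum_p\frac{(-\mu_p)^n}{\eu_p},\qquad L=\sum_e\ell_e ,
\]
where the second sum is over unoriented edges.

The {\bf GKM ring} $A$ consists of the tuples $(a_p)$ of elements of $R$ with $a_p\equiv a_q \pmod{\alpha_e}$ along every edge. Call $\zeta\in\t$ {\bf generic} if no weight vanishes on it. A graph with weights {\bf has Thom classes} if the following holds for every generic $\zeta$. There is a total order of the vertices, increasing along each edge with $\alpha_e(\zeta)>0$, and for each $p$ there is a homogeneous $\tau_p^\zeta\in A$ that vanishes before $p$ and satisfies
\[
\tau_p^\zeta(p)=\prod_{\alpha\text{ at }p,\ \alpha(\zeta)<0}\alpha .
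\]
These classes generate $A$ over $R$. Indeed, if $a\in A$ vanishes at all lower neighbors of $u$, then $a_u$ is a multiple of $\tau_u^\zeta(u)$, by pairwise independence. For the same reason we may, and always do, assume that
\begin{equation}\label{eq:support}
\tau_p^\zeta\text{ is supported on vertices reached from $p$ by $\zeta$-increasing paths.}
\end{equation}
To arrange this, subtract a multiple of $\tau_u^\zeta$, where $u$ is the first offending vertex, and repeat. By Kirwan's Morse theory \cite{Kir}, the graph of $M$ has Thom classes, and $A=H_T(M)$.

\begin{definition}
A {\bf planar moment graph} is a finite $n$-valent graph with distinct points $\mu_p\in\t^*=\R^2$ attached to its vertices, and rational weights $\alpha_e\in\R_{>0}(\mu_q-\mu_p)$ attached to its oriented edges, such that:
\begin{enumerate}
\item the weights at each vertex are pairwise independent;
\item for each edge, $1/\eu_p+1/\eu_q$ has no pole along $\alpha_e=0$;
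\item the graph has Thom classes.
\end{enumerate}
Its {\bf volume} is $\sum_p(-\mu_p)^n/\eu_p$. This has degree zero and no poles, so it is a real number.
\end{definition}

The edges are allowed to cross in the plane. Our aim is the following statement.

\begin{theorem}\label{th:positive}
The volume of a planar moment graph is nonnegative.
\end{theorem}

\subsection{Positive filtered spaces}

A {\bf filtered space} is a finite-dimensional real vector space $W$ with a nondegenerate symmetric form, a filtration $0=F_{-1}\subset F_0\subset\dots\subset F_n=W$, and a self-adjoint operator $h$ with $hF_j\subset F_{j+1}$. Put $b_j=\dim F_j/F_{j-1}$. Let $D_j(r)$ be the determinant, in a fixed basis, of the form $\langle a,e^{-rh}b\rangle$ on $F_j$. The space is {\bf positive at $r$} if for every $j$ this form is nondegenerate of signature $\sum_{i\le j}(-1)^ib_i$. It is {\bf positive} if it is positive at every $r>0$.

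The space is {\bf self-dual} if $F_j^\perp=F_{n-1-j}$ for all $j$. In that case $\langle a,e^{-rh}b\rangle=O(r^{n-i-i'})$ for $a\in F_i$ and $b\in F_{i'}$. Hence $D_j$ vanishes at $r=0$ to order at least
\[
N_j=\sum_{i\le j}b_i(n-2i).
\]

\begin{lemma}\label{lem:concave}
Let $W$ be a filtered space.
\begin{enumerate}
\item[(a)] Each $\log|D_j|$ is concave on any interval on which $W$ is positive.
\item[(b)] If $W$ is self-dual and positive, then $D_j$ has order exactly $N_j$ at $0$.
\item[(c)] If $W$ is positive and $h$ is diagonalizable over $\R$, then the form is nondegenerate on $\lim_{r\to\infty}e^{-rh/2}F_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $E_j=e^{-rh/2}F_j$ and $W_j=E_j\cap E_{j-1}^\perp$. Where $W$ is positive, the forms $(-1)^j\langle\,,\rangle$ on the $W_j$ add up to an inner product on $W$. With respect to it, $h=\theta+\Delta-\theta^*$, where $\theta W_j\subset W_{j+1}$ and $\Delta$ is symmetric and preserves each $W_j$.

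Solve $U'=-\frac12(\theta+\theta^*)U$ with $U(r_0)=1$. The operator $\theta+\theta^*$ is skew for $\langle\,,\rangle$ and differs from $h$ by an operator preserving the $E_j$. So $U(r)$ is an isometry carrying $W_j(r_0)$ to $W_j(r)$. After conjugation by $U$, the inner product is constant and $h'=-\frac12[h,\theta+\theta^*]$, that is,
\[
\theta'=-\tfrac12[\Delta,\theta],\qquad \Delta'=-[\theta,\theta^*].
\]
Since $(\log|D_j|)'=-\operatorname{tr}(\Delta|_{E_j})$, we obtain $(\log|D_j|)''=-\|\theta|_{W_j}\|^2$. This proves (a).

Put $f=\|\theta\|^2=-\sum_j(\log|D_j|)''$. Then
\[
f'=-([\Delta,\theta],\theta),\qquad f''=\|[\theta,\theta^*]\|^2+\|[\Delta,\theta]\|^2 .
\]
Let $Y$ act on $W_j$ by $j-n/2$, and put $C=\operatorname{tr}Y^2$. Then $f=\operatorname{tr}(Y[\theta,\theta^*])$. Two applications of the Cauchy--Schwarz inequality give $C(\log f)''\ge f$ wherever $f>0$. Let $m$ be the sum of the orders of the $D_j$ at $0$. If $m>0$, then $f\sim m/r^2$ and $(\log f)''\sim2/r^2$, so $m\le2C$. In the self-dual case $b_j=b_{n-j}$, whence $\sum_jN_j=2C$. This proves (b).

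In (c), each $D_j$ is a finite sum of real exponentials, so $f$ decays exponentially. Hence $U(r)$ converges to an isometry, which carries $E_j(r_0)$ to the limit in question.
\end{proof}

We shall repeatedly combine (a) with the following observation.
\begin{equation}\label{eq:nozero}
\parbox{0.82\textwidth}{If $D\not\equiv0$ is analytic on $(0,\infty)$ and $|D|$ is a pointwise limit of log-concave functions, then $D$ has no zeros.}
\end{equation}
Indeed, the set where $D\ne0$ is an interval, and it is dense. We also need the Vandermonde-type identity
\begin{equation}\label{eq:hankel}
\det\Bigl(\frac1{(d-i-i')!}\Bigr)_{0\le i,i'\le j}=(-1)^{j(j+1)/2}\prod_{i=0}^j\frac{i!}{(d-i)!}\qquad(0\le j\le d),
\end{equation}
in which $1/m!=0$ for $m<0$.

Let $X$ be a projective toric orbifold of complex dimension $n$, with a subcircle whose fixed points are isolated. Write $H_{S^1}(\mathrm{pt})=\R[u]$. Let $W$ be the space of functions on the fixed set, with the form $\sum c_va_vb_v$ given by the localization formula. Let $F_j$ consist of the restrictions of equivariant classes of degree $j$, with $u=1$. An equivariant class $\hat\omega$ of degree one, with $\hat\omega|_v=-h(v)u$, makes $W$ a self-dual filtered space.

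\begin{lemma}\label{lem:toric}
This space is positive if the underlying class $\omega$ is ample, or is the pullback of an ample class under a small toric contraction.
\end{lemma}

\begin{proof}
In both cases $\omega$ satisfies the hard Lefschetz theorem. In the second, this is because $H^*(X)$ is the intersection cohomology of the target \cite{BBD}. The coefficient of $r^{N_j}$ in $D_j$ is the determinant of $\int_Xab\,e^\omega$ on classes of degree at most $j$. It is nonzero by the Lefschetz decomposition and \eqref{eq:hankel}. Thus $D_j\not\equiv0$.

Suppose that $\omega$ is ample. For $K\ge n$, let $E=S^{2K+1}\times_{S^1}X$. This is a toric bundle over $\CP^K$, with cohomology $H_{S^1}(X)/(u^{K+1})$ and with $u$ the hyperplane class. For $0<r<K/\max|h|$, the class $\Omega_r=Ku+r\hat\omega$ is positive on all invariant curves. It therefore satisfies the Hodge--Riemann relations \cite{McM}. For $j\le n$ we have $H^{2j}(E)\cong F_j$, and
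\[
\int_Eab\,\Omega_r^{\,n+K-2j}=K^{n+K-2j}\sum_vc_va_vb_v\Bigl(1-\frac{rh(v)}K\Bigr)^{n+K-2j}.
\]
So the sum on the right has signature $\sum_{i\le j}(-1)^ib_i$. Its determinant $D_{j,K}(r)$ tends to $D_j(r)$ as $K\to\infty$.

Now filter $H^*(E)$ by degree, and consider the forms $\int_Eab\,e^{\Omega_r}$. By the Lefschetz decomposition and \eqref{eq:hankel}, this filtered space is positive on the same interval. Its determinant in degrees at most $n$ is a constant multiple of $\prod_{j\le n}D_{j,K}(r)$. By Lemma~\ref{lem:concave}(a) and \eqref{eq:nozero}, the product $\prod_jD_j$ has no zeros. The signatures then pass to the limit.

In the second case $\omega$ is a limit of ample classes, and we apply Lemma~\ref{lem:concave}(a) and \eqref{eq:nozero} once more.
\end{proof}

\subsection{The cuts of a planar moment graph}

Fix a planar moment graph. Choose a basis $\xi,\eta$ of $\t$ on which all weights take nonzero integer values, and such that the {\bf levels} $\mu_p(\eta)$ are distinct. For $a\in R$ write $a(x)=a(\xi+x\eta)$. Let $x_e\ne0$ be the root of $\alpha_e(x)$. Different edges at a vertex have different roots.

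For $t$ not a level, let $\Sigma_t$ consist of the vertices of level less than $t$ and the edges that cross level $t$. An element $a\in A$ defines a function on $\Sigma_t$, with value $a_p(0)$ at a vertex $p$ and value $a_p(x_e)=a_q(x_e)$ at an edge. In particular $x$, which comes from a linear form on $\t$, is such a function. Put
\[
c_p=\Res_{x=0}\frac{dx}{x\,\eu_p(x)},\qquad c_e=\Res_{x=x_e}\frac{dx}{x\,\eu_p(x)},
\]
where in the second formula $p$ is the lower end of $e$. The upper end would give $-c_e$. Let $W_t$ be the space of functions on $\Sigma_t$, with the form $\sum c_va_vb_v$. Let $F_j$ be the image of the elements of $A$ of degree at most $j$, and let $h$ be multiplication by $\mu-tx$. Place each edge of $\Sigma_t$ at the point where it crosses level $t$. Then $h$ is the $\xi$-coordinate on $\Sigma_t$.

\begin{lemma}\label{lem:cut}
The space $W_t$ is a self-dual filtered space. For each $v\in\Sigma_t$ there are an integer $i(v)$ with $(-1)^{i(v)}c_v>0$ and a function $\tau_v\in F_{i(v)}$, such that $\tau_v(v)\neq0$ and $h>h(v)$ on the rest of the support of $\tau_v$. The $\tau_v$ with $i(v)\le j$ form a basis of $F_j$.
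\end{lemma}

\begin{proof}
For a vertex $p$, take $\tau_p^\xi$. It is nonzero on an edge only if both ends lie in its support, so \eqref{eq:support} gives the inequality.

For an edge $e$, put $\zeta=\xi+x_e\eta$. Let $p$ be either end of $e$, and perturb $\zeta$ to a generic $\zeta'$ for which $e$ increases from $p$. Take $\tau_p^{\zeta'}$, multiplied by $x$ if $x_e<0$. By \eqref{eq:support} and pairwise independence, every vertex in the support of $\tau^{\zeta'}_p$, apart from the ends of $e$, has $\mu(\zeta)>\mu_p(\zeta)$. It follows that $h>h(e)$ on every other edge in the support. For a vertex $q\in\Sigma_t$ in the support we get $h(q)-h(e)\ge x_e(t-\mu_q(\eta))$. This is positive if $x_e>0$, and if $x_e<0$ the factor $x$ vanishes at $q$. In both cases let $i(v)$ be the degree of the class. The sign of $c_v$ is read off from its definition.

Reversing all directions gives a triangular basis with degrees $n-i(v)$. Hence
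\[
\dim F_j\ge\#\{v:i(v)\le j\},\qquad \dim F_{n-1-j}\ge\#\{v:i(v)>j\}.
\]
Finally, $\sum c_va_v$ is the sum of all residues of the forms $a_p\,dx/(x\eu_p)$ with $p\in\Sigma_t$, because the contributions of edges below level $t$ cancel. It vanishes if $\deg a\le n-1$. So $F_j\perp F_{n-1-j}$, and both inequalities are equalities.
\end{proof}

Multiply each $\tau_v$ by $e^{rh(v)/2}$. As $r\to\infty$, the Gram matrix tends to a diagonal matrix with signs $(-1)^{i(v)}$. So $W_t$ is positive for large $r$, locally uniformly in $t$. Consequently it is positive as soon as no $D_j$ vanishes on $(0,\infty)$.

\begin{lemma}\label{lem:chamber}
Between two consecutive levels, $W_t$ is positive either for all $t$ or for none.
\end{lemma}

\begin{proof}
Only $h$ varies with $t$. Positivity is a closed condition by Lemma~\ref{lem:concave}(a) and \eqref{eq:nozero}. It is open because the functions $D_j(r)/r^{N_j}$ are continuous in $(r,t)$ for $r\ge0$, and are nonzero at $r=0$ by Lemma~\ref{lem:concave}(b).
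\end{proof}

\subsection{The passage through a vertex}

\begin{proposition}\label{prop:wall}
The space $W_t$ is positive just below a level if and only if it is positive just above it.
\end{proposition}

\begin{proof}
Let $p$ be the vertex at that level, and translate so that $\mu_p=0$. Taking products over the edges that leave $p$, put
\[
P_-=\prod_{\alpha_e(\eta)<0}(x-x_e),\qquad P_+=x\prod_{\alpha_e(\eta)>0}(x-x_e).
\]
For small $t$ of sign $\pm$, the set $\Sigma_t$ is the union of a set $\Sigma'$, common to the two sides, and a {\bf cluster}, which $x$ identifies with the roots of $P_\pm$. On the cluster, $c_v$ is the residue of $\pm\,dx/(x\eu_p)$, and $x\eu_p$ is a constant multiple of $P_-P_+$. We have $h=\mu+|t|h_1$ with $h_1=\mp x$, and $\mu$ vanishes on the cluster. On either side, let $D_j(r,\rho)$ be the determinant of $\langle a,e^{-r\mu-\rho h_1}b\rangle$ on $F_j$.

\emph{Step 1: the limit $\rho\to0$.} Rename $P_\pm$ as $P$ and $P'$, with $k=\deg P\le\deg P'$. Put $d=\deg P'-k-1=n-2k$. Let $W^0$ be the space on the side of $P$, with the operator $\mu$. Denote its invariants by $D_j^0$ and $N_j^0$. We claim that on either side
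\begin{equation}\label{eq:rho0}
D_j(r,\rho)=\rho^{m_j}\bigl(\kappa_jD_j^0(r)+O(\rho)\bigr),\qquad m_j=N_j-N_j^0,\quad\kappa_j\ne0 .
\end{equation}

This is clear on the side of $P$, so let $W'$ be the other side. For any polynomial $g$, the function equal to $gP$ on the cluster and to zero on $\Sigma'$ lies in $F_{\deg gP}W'$. Up to a constant, it is the image of $g\tau_p^\eta$ if $P=P_-$, and of $gx\tau_p^{-\eta}$ if $P=P_+$. Define $\iota:W^0\to W'$ by keeping the values on $\Sigma'$, interpolating on the roots of $P$ by a polynomial of degree less than $k$, and evaluating it on the roots of $P'$. Division by $P$ shows that $\iota$ preserves the filtrations. By the residue theorem $\iota$ is an isometry, and the functions $x^iP$, for $0\le i\le d$, form a basis of the orthogonal complement of its image. Counting dimensions by self-duality, we find
\[
F_jW'=\iota F_jW^0\oplus\operatorname{span}\{x^iP:0\le i\le d,\ k+i\le j\}.
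\]

Multiply $x^iP$ by $\rho^{i-d/2}$ and expand the pairings by the residue at infinity. The pairings with $\iota W^0$ are then $O(\rho^{1+d/2})$. The pairing of the $i$-th and $i'$-th functions tends to a fixed nonzero multiple of $(\pm1)^{d-i-i'}/(d-i-i')!$. Now \eqref{eq:hankel} gives \eqref{eq:rho0}, since the sum of the relevant numbers $d-2i=n-2(k+i)$ is $m_j$.

\emph{Step 2: the limit $r\to\infty$.} Use the basis of Lemma~\ref{lem:cut}. Choose the end $p$ for edges in the cluster, and make the same choices on both sides for $\Sigma'$. The proof of that lemma shows that its inequalities stay strict at $t=0$, unless both points lie in the cluster. Therefore
\begin{equation}\label{eq:rinfty}
D_j(r,\rho)=e^{-r\lambda_j}\Bigl(g_{j,0}(\rho)+\sum_{\lambda>0}e^{-r\lambda}g_{j,\lambda}(\rho)\Bigr).
\end{equation}
Here the sum is finite, the $g_{j,\lambda}$ are finite sums of real exponentials, and $\lambda_j=\sum_{v\in\Sigma',\,i(v)\le j}\mu(v)$ is the same on both sides. By \eqref{eq:rho0}, every $g_{j,\lambda}$ is divisible by $\rho^{m_j}$.

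Up to a nowhere vanishing factor, $g_{j,0}$ is the Gram determinant $\gamma_j(\rho)$ of the restrictions to the cluster of those $\tau_v$ with $v$ in the cluster and $i(v)\le j$. The function $\gamma_j$ depends only on the side, on $\xi$ and $\eta$, and on the weights at $p$. For large $\rho$, its Gram matrix is nondegenerate with signs $(-1)^{i(v)}$.

\emph{Step 3: the function $\gamma_j(\rho)/\rho^{m_j}$ has no zeros on $[0,\infty)$.} By Step 2 we may replace the graph by that of $(\CP^1)^n$, with the same weights at $p$ and with generic rational lengths. Then $W_t$ is the space attached to the symplectic cut at level $t$, which is a toric orbifold or is empty. Indeed, $\Sigma_t$ is the fixed set of $\xi$, and the $c_v$ are the localization coefficients. Our filtration lies in the geometric one, and so equals it by self-duality. By Lemma~\ref{lem:toric}, both sides are positive.

For fixed $r$, Lemma~\ref{lem:concave}(a) applied to $h_1$ shows that $|D_j(r,\rho)|$ is log-concave in $\rho$ on an interval $(0,\varepsilon_0r)$. Let $r\to\infty$. By \eqref{eq:nozero}, $\gamma_j$ has no zeros on $(0,\infty)$.

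At $t=0$, the class on the side of $P$ is ample, or is pulled back from an ample class by the contraction of a weighted projective space of dimension $k-1$. The contraction is small, because $2(k-1)<n$. So $W^0$ is positive by Lemma~\ref{lem:toric}. (If $k=0$, then $W^0=0$.) By Lemma~\ref{lem:concave}(c), the coefficient of $e^{-r\lambda_j}$ in $D_j^0$ is nonzero. Comparing \eqref{eq:rho0} with \eqref{eq:rinfty}, we see that $\gamma_j$ has order exactly $m_j$ at $0$ on both sides.

\emph{Step 4: each side is positive if and only if $W^0$ is.} We return to the given graph. Step 3, on the side of $P$, shows that the cluster has the same signatures at $\rho=0$ as for large $\rho$. So $W^0$ is positive for large $r$. If one side is positive, then $r^{m_j}|\kappa_jD_j^0(r)|$ is the limit of the log-concave functions $\varepsilon^{-m_j}|D_j(r,\varepsilon r)|$. Hence $W^0$ is positive, by \eqref{eq:nozero}.

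Conversely, suppose that $W^0$ is positive. By Step 3, $|g_{j,\lambda}/g_{j,0}|\le Ce^{C\rho}$ for some constant $C$. So \eqref{eq:rinfty} gives an $r_1$ such that $D_j(r,\varepsilon r)\neq0$ for all $r\ge r_1$ and all small $\varepsilon>0$. The function $D_j(r,\varepsilon r)/(r^{N_j}\varepsilon^{m_j})$ is entire in $(r,\varepsilon)$. At $\varepsilon=0$ it equals $\kappa_jD_j^0(r)/r^{N_j^0}$, which has no zeros on $[0,r_1]$ by Lemma~\ref{lem:concave}(b). Thus both sides are positive for small $|t|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:positive}]
Below all levels, $W_t=0$. By Lemma~\ref{lem:chamber} and Proposition~\ref{prop:wall}, $W_t$ is positive above all levels. Since $1\in F_0$, we get $\sum_pe^{-r\mu_p(\xi)}/\eu_p(\xi)>0$ for all $r>0$. This sum is $r^n/n!$ times the volume, plus $O(r^{n+1})$.
\end{proof}

\subsection{The volume inequality}

\begin{theorem}\label{th:volume}
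Let $M$ be a Hamiltonian GKM space. Attach numbers $\beta_e\ge0$ to the oriented edges so that $\beta_e+\beta_{\bar e}\le\ell_e$. Then
\[
\int_M\omega^n\ \ge\ \sum_p\ \prod_{e\text{ leaving }p}\beta_e .
\]
\end{theorem}

\begin{proof}
Restrict to a generic two-dimensional subtorus, so that the action is still GKM. By continuity we may assume that the $\beta_e$ are generic positive rationals with $\beta_e+\beta_{\bar e}<\ell_e$.

Form a new graph with one vertex for each oriented edge $e$, placed at $\mu_p+\beta_e\alpha_e$, where $e$ leaves $p$. Join $e$ to $\bar e$ with weight $\alpha_e$. Join $e$ to every other $e'$ leaving $p$ with weight $\alpha_{e'}-\beta_e\alpha_e/\beta_{e'}$. By genericity the new vertices are distinct and their weights are pairwise independent. We have
\[
\frac1{\eu_e}=-\Res_{y=\beta_e\alpha_e}\frac{dy}{y\prod_{e'}(\alpha_{e'}-y/\beta_{e'})},
\]
with the product over all edges leaving $p$. The condition on poles follows from this formula for the edges $ee'$, and from \eqref{eq:matching} for the edges $e\bar e$. Multiplying the form by $(-\mu_p-y)^n$ and applying the residue theorem, we find that the new volume is $V-\sum_p\prod\beta_e$.

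It remains to exhibit Thom classes. Given $a\in A$ and polynomials $f_p\in R[y]$ with $f_p(0)=a_p$, the tuple $e\mapsto f_p(\beta_e\alpha_e)$ lies in the new GKM ring. For generic $\zeta$, order the new vertices first by $p$ and then by $\beta_e\alpha_e(\zeta)$. Let $e_1,\dots,e_n$ be those over $p$, of which the first $k$ have $\alpha_e(\zeta)<0$. Put $G_j=\prod_{i<j}(\alpha_{e_i}-y/\beta_{e_i})$. For $j\le k$, take $a=0$ and $f_p=yG_j/\beta_{e_j}$. For $j>k$, take $a=\tau_p^\zeta\prod_{k<i<j}\alpha_{e_i}$ and $f_p=G_j$. In both cases let the other $f_q$ be independent of $y$. This gives a Thom class for $e_j$. So the new graph is a planar moment graph, and Theorem~\ref{th:positive} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Take $\beta_e=\ell_e/2$. Then $\sum_p\prod\ell_e\le2^nV$. The lengths are positive integers, so each product is at least $1$, and is at least $1/n$ times the sum of its factors. Each edge occurs at two vertices.
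\end{proof}

\section{Surjectivity onto the cohomology of isotropy submanifolds}\label{sec:surj}

In this section $[\omega]$ is integral, and we prove parts (2) and (3) of Theorem~\ref{th:main}. For a closed subgroup of $T$, each component of its fixed set is again a Hamiltonian GKM space with integral class. Its graph is a subgraph of that of $M$. Everything proved for $M$ therefore applies to these components.

\subsection{The $J$-functions and their leading terms}

We use equivariant genus-zero Gromov--Witten invariants, which take values in $R$. The virtual localization theorem expresses the virtual class as a sum over trees of covers of the spheres $S_e$. The formula is worked out in \cite{LS} for algebraic GKM manifolds. The same formula holds for Hamiltonian GKM spaces by \cite[Theorem 5.23]{Hir}; see also \cite{HM}.

For a fixed point $p$ with equivariant class $[p]$, and for $a\in H_T(M)$, put
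\[
J_p(a)=a_p+\sum_{B\ne0}Q^{\omega(B)}\int_{[\overline{\mathcal M}_{0,2}(M,B)]^{\mathrm{vir}}}\frac{\ev_1^*[p]\cdot\ev_2^*a}{z-\psi_1}.
\]
Extend $J_p$ linearly to $\cH=H_T(M)[z]((Q))$, and write $\ord$ for the order in $Q$. For a linear form $w$, set
\[
[w]_m=\prod_{j=1}^m(w+jz)\quad(m\ge0),\qquad [w]_m=\prod_{j=m+1}^0(w+jz)^{-1}\quad(m<0).
\]
Thus $[w]_m$ has degree $m$, and $[w]_{m+k}=[w]_m[w+mz]_k$. The next statement is Givental's recursion \cite{Giv}, in the form that we need.

\begin{proposition}\label{prop:recursion}
Let $a\in\cH$.
\begin{enumerate}
\item Each coefficient of $J_p(a)$ is a rational function on $\t\times\R$. Apart from $z=0$, its only poles are simple poles along $\alpha+dz=0$, with $\alpha$ a weight at $p$ and $d\ge1$. The lowest nonzero coefficient has no pole along $z=0$.
\item Consider an edge from $p$ to $q$ with weight $\alpha$, length $\ell$ and matching \eqref{eq:matching}. For every $d\in\Z$,
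\begin{equation}\label{eq:recursion}
[\alpha]_d\prod_i[w_i]_{a_id}\cdot J_p(a)=Q^{d\ell}\,[-\alpha]_{-d}\cdot J_q(a)\qquad\text{on }\alpha+dz=0,
\end{equation}
and both sides are regular along this hyperplane.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $a\in H_T(M)$. In the localization formula, a branch leaving $p$ along a $d$-fold cover of weight $\alpha$ is attached through the factor $1/(\alpha/d-\psi)$. The branches without the second marked point act as insertions, divisible by $Q$, in the Gromov--Witten theory of a point. With unstable terms included, the two-point functions of that theory are \cite{Giv}
\[
\Bigl\langle\frac1{z-\psi},1\Bigr\rangle=e^{u/z},\qquad
\Bigl\langle\frac1{z-\psi},\frac1{y-\psi}\Bigr\rangle=\frac{e^{u/z+u/y}}{z+y},
\]
for some $u$ divisible by $Q$. Hence
\[
J_p(a)=e^{u_p/z}\Bigl(a_p+\sum_{\alpha,\,d\ge1}\frac{r_{\alpha,d}}{\alpha+dz}\Bigr),
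\]
where $u_p$ and $r_{\alpha,d}$ are series in $Q$ over the fraction field of $R$, and $u_p$ does not depend on $a$. The expansion of $J_p(a)$ in $1/z$ has coefficients in $R$, so no other denominators occur. For any $a\in\cH$, the series $e^{-u_p/z}J_p(a)$ is regular along $z=0$ and has the same lowest coefficient as $J_p(a)$. This proves (1).

For $d\ge1$, the pole along $\alpha+dz=0$ comes from trees in which the first marked point is an end of a $d$-fold cover of the edge. At $z=-\alpha/d$, the Euler class of the moving part of $H^0-H^1$ for this cover is
\[
\eu_p\cdot[\alpha]_{d-1}\,d!\,z^d\prod_i[w_i]_{a_id}.
\]
The marked point and the automorphisms contribute $\eu_p/(\alpha+dz)$, and the rest of the tree sums to $J_q(a)$. Since $[-\alpha]_{-d}=1/(d!\,z^d)$ on the hyperplane, we get \eqref{eq:recursion}. Reversing the edge gives the case $d\le-1$. The case $d=0$ follows from $[p]-[q]=\alpha\,[S_e]$.
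\end{proof}

\begin{lemma}\label{lem:leading}
Let $a\in\cH$ and $\ord J_p(a)\ge k$. Suppose that for each edge $e$ from $p$ to $q$ we are given an integer $m_e$ with $\ord J_q(a)>k-(m_e+1)\ell_e$. Let $\varphi$ be the coefficient of $Q^k$ in $J_p(a)$. Then $\varphi\prod_e[\alpha_e]_{m_e}\in R[z]$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:recursion}(1), only the hyperplanes $\alpha_e+dz=0$, with $d\in\Z$, need to be checked. By \eqref{eq:recursion}, $[\alpha_e]_d\varphi$ is regular along such a hyperplane, and vanishes on it if $d>m_e$. The order of $[\alpha_e]_{m_e}$ along the hyperplane equals that of $[\alpha_e]_d$ if $d\le m_e$, and is one less if $d>m_e$.
\end{proof}

\subsection{Surjectivity of the leading term}

For $s\in\t$ and $c\in\R$, put
\[
\cH_s^c=\{a\in\cH:\ \ord J_p(a)+\mu_p(s)\ge c\text{ for all }p\}.
\]
The edges of $M^{\exp s}$ are those with $\alpha(s)\in\Z$, and $\mu_p(s)$ is constant modulo $\Z$ along them. Let $Y_s^c$ be the union of the components of $M^{\exp s}$ whose fixed points satisfy $\mu_p(s)\equiv c\pmod\Z$. For $a\in\cH_s^c$ and a fixed point $p\in Y_s^c$, define
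\[
\sigma_p(a)=\prod_{\alpha\text{ at }p}[\alpha]_{\lfloor\alpha(s)\rfloor}\cdot\bigl(\text{coefficient of }Q^{c-\mu_p(s)}\text{ in }J_p(a)\bigr).
\]
Lemma~\ref{lem:leading} shows that $\sigma_p(a)\in R[z]$. If an edge of $Y^c_s$ has $\alpha(s)=d$, then $\lfloor w_i(s)\rfloor=a_id+\lfloor w_i'(s)\rfloor$. Multiplying \eqref{eq:recursion} by $\prod[w_i']_{\lfloor w_i'(s)\rfloor}$ gives $\sigma_p(a)\equiv\sigma_q(a)\pmod{\alpha+dz}$. Apply the automorphism of $R[z]$ that fixes $z$ and sends each $w\in\t^*$ to $w-w(s)z$. These congruences become the GKM conditions, and we obtain a map
\[
\sigma_s^c:\cH_s^c\longrightarrow H_T(Y_s^c)[z],
\]
whose image is an $R[z]$-submodule.

\begin{theorem}\label{th:surj}
The map $\sigma_s^c$ is surjective for all $s$ and $c$.
\end{theorem}

\begin{proof}
Call $s$ good if the statement holds for all $c$. The point $s=0$ is good, since $\sigma_0^c(Q^ca)=a$ for $a\in H_T(M)[z]$ and $c\in\Z$.

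Let $\zeta$ be generic and put $s'=s+\varepsilon\zeta$, with $\varepsilon>0$ sufficiently small. We claim that $s$ is good if and only if $s'$ is. No weight is an integer on $s'$, so $M^{\exp s'}$ is finite. The values to be considered for $s'$ are $c'=c+\varepsilon\mu_p(\zeta)$, with $p\in Y_s^c$. The set of numbers $\mu_q(s)+k$, for $k\in\Z$, is discrete. Hence $\cH_{s'}^{c'}$ consists of those $a\in\cH_s^c$ for which $\sigma_s^c(a)$ vanishes at every $q$ with $\mu_q(\zeta)<\mu_p(\zeta)$.

In passing from $s$ to $s'$, the integer $\lfloor\alpha(s)\rfloor$ drops by one if $\alpha(s)\in\Z$ and $\alpha(\zeta)<0$, and is otherwise unchanged. So $\sigma_p$ for $s$ equals $\sigma_p$ for $s'$, multiplied by the factors $\alpha+\alpha(s)z$ for these weights. Thus $s'$ is good exactly when the following holds for all $c$ and all $p\in Y_s^c$. The image of $\sigma_s^c$ contains a class whose value at $p$ is the product of the $\zeta$-negative weights of $Y_s^c$, and which vanishes at every other $q$ with $\mu_q(\zeta)\le\mu_p(\zeta)$. Such Thom classes exist in $H_T(Y_s^c)$, and any full set of them generates $H_T(Y_s^c)[z]$. The claim follows.

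Applying the claim to $\pm\zeta$, we see that goodness is locally constant on the line $\R\zeta$. So every generic element is good. By the claim again, so is every element.
\end{proof}

Our first application controls the sum of the normal degrees.

\begin{lemma}\label{lem:sum}
For every edge, $|\sum_ia_i|\le(n+2)L$.
\end{lemma}

\begin{proof}
Let the edge run from $p$ to $q$, with weight $\alpha$ and length $\ell$. Take $s$ with $\alpha(s)=1/(2\ell)$, put $c=\mu_p(s)$, and choose $a$ with $\sigma_s^c(a)=1$. Both $J_p(a)$ and $J_q(a)$ have order at least $0$. By \eqref{eq:recursion} with $d=0$, their constant coefficients agree on $\alpha=0$, where they equal $\prod_i[w_i]_{\lfloor w_i(s)\rfloor}^{-1}$. Lemma~\ref{lem:leading} applies at $q$ with $k=0$, with the integer $0$ for the edge back to $p$, and with $\lfloor w_i'(s)+\frac12\rfloor$ for the other edges. A nonzero polynomial has nonnegative degree, so
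\[
\sum_i\Bigl\lfloor w_i(s)-\frac{a_i}{2\ell}+\frac12\Bigr\rfloor\ \ge\ \sum_i\lfloor w_i(s)\rfloor .
\]
Average this as $s$ moves along a line parallel to $\ker\alpha$ on which no $w_i$ is constant. The result is $\sum a_i\le(n-1)\ell$. Thus $c_1(S_e)+1\le(n+2)\ell_e$ for every edge.

By localization and the formula of Godinho and Sabatini \cite{GS},
\begin{equation}\label{eq:LW}
\sum_ec_1(S_e)=\int_Mc_1c_{n-1}=\sum_j\dim H^{2j}(M)\Bigl(6\bigl(j-\tfrac n2\bigr)^2-\tfrac n2\Bigr).
\end{equation}
The number of edges is $n/2$ times the number of vertices, so $\sum_e(c_1(S_e)+1)\ge0$. Therefore $c_1(S_e)+1\ge-(n+2)(L-1)$ for every edge, which gives the lower bound.
\end{proof}

\subsection{The individual normal degrees}

Call $s\in\t$ {\bf small} if every weight $\alpha$, at every fixed point, satisfies
\[
\alpha(s)=\nu_\alpha+\delta_\alpha,\qquad \nu_\alpha\in\Z,\quad|\delta_\alpha|<\frac1{3nL}.
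\]
Such an element is also small for each isotropy submanifold. For an edge of weight $\alpha$ with a matching, define the integers
\begin{equation}\label{eq:kappa}
\kappa_i=a_i\nu_\alpha+\nu_{w_i'}-\nu_{w_i}=\delta_{w_i}-\delta_{w_i'}-a_i\delta_\alpha .
\end{equation}
By Lemma~\ref{lem:sum}, $|\sum\kappa_i|<(2(n-1)+(n+2)L)/(3nL)\le1$. So $\sum\kappa_i=0$.

\begin{lemma}\label{lem:constant}
If $s$ is small, then for every edge $e$ and every matching, the rational function $g_e=\prod_i[w_i+\nu_{w_i}z]_{\kappa_i}$ is constant on the hyperplane $\alpha+\nu_\alpha z=0$.
\end{lemma}

\begin{proof}
Define $\vartheta_p$ by summing the numbers $\ell_e\delta_{\alpha_e}$ along a spanning tree. For any edge, $\vartheta_q-\vartheta_p-\ell_e\delta_{\alpha_e}$ is an integer of absolute value less than $1$, so it is zero. Let $p_0$ minimize $\vartheta$, and normalize $\vartheta$ and $\mu$ to vanish at $p_0$. Then
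\[
\mu_p(s)=k_p+\vartheta_p,\qquad k_p\in\Z,\quad0\le\vartheta_p<1,\quad k_q-k_p=\ell_e\nu_{\alpha_e}.
\]

By Theorem~\ref{th:surj} there is $a\in\cH_s^0$ with $\sigma_s^0(a)=1$. It satisfies $\ord J_p(a)\ge-k_p$ for all $p$. Let $f_p$ be the coefficient of $Q^{-k_p}$ in $J_p(a)$, multiplied by $\prod_{\alpha\text{ at }p}[\alpha]_{\nu_\alpha}$. By Lemma~\ref{lem:leading}, $f_p$ is a polynomial. At $p_0$ all $\delta_\alpha$ are nonnegative, so $f_{p_0}=1$.

Equation \eqref{eq:recursion} with $d=\nu_\alpha$ reads $f_q=g_ef_p$ on the hyperplane. Since $g_e$ is nonzero and homogeneous of degree zero, the constant terms of $f_p$ and $f_q$ satisfy the same relation. The graph is connected, so all these constant terms are nonzero. Hence $g_e$ is constant.
\end{proof}

\begin{proposition}\label{prop:matching}
Suppose that $|\delta_\alpha|<1/(6nL)$ for all weights. Then every edge has a matching with all $\kappa_i=0$.
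\end{proposition}

\begin{proof}
The element $2s$ is small, and passing to it doubles all $\nu_\alpha$ and $\kappa_i$. So we may assume that $s$ is small and that all $\nu_\alpha$ are even.

Fix an edge of weight $\alpha$, and sort the $w_i$ into classes modulo $\Z\alpha$. The matching can be chosen independently on each class. Choose it with all $\kappa_i=0$ wherever possible, and call the remaining classes bad. Suppose that there is a bad class. No class is torsion, so we can choose $w=w_i$ in a bad class such that no class $kw$ with $|k|\ge2$ is bad.

Let $Y$ be the component, containing our edge, of the fixed set of the common kernel in $T$ of $\alpha$ and $w$. Its weights are those lying in $\Z\alpha+\Z w$. In the function $g_e$ for $Y$, only the classes of $w$ and $-w$ contribute. On the hyperplane $\alpha+\nu_\alpha z=0$, put $y=(w+\nu_wz)/z$. Then $(w_i+\nu_{w_i}z)/z$ equals $y+u_i$ on the first class and $-y+v_i$ on the second, where the $u_i$ and $v_i$ are even integers. So
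\[
g_e(y)=\prod\frac{\Gamma(y+u_i+\kappa_i+1)}{\Gamma(y+u_i+1)}\ \prod\frac{\Gamma(-y+v_i+\kappa_i+1)}{\Gamma(-y+v_i+1)},
\]
with the two products taken over the two classes. By Lemma~\ref{lem:constant} for $Y$,
\[
1=\frac{g_e(y)}{g_e(y-1)}=\prod\frac{y+u_i+\kappa_i}{y+u_i}\ \prod\frac{-y+v_i+1}{-y+v_i+\kappa_i+1}.
\]
The zeros and poles of the first product are even, and those of the second are odd. Hence the $u_i+\kappa_i$ are a permutation of the $u_i$. Changing the matching by this permutation makes all $\kappa_i$ vanish on the class of $w$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2) and (3)]
Let $E\le L$ be the number of edges, and put $m=6nL$. The weights of the edges define a homomorphism $T\to(\R/\Z)^E$. Divide the target into $m^E$ half-open boxes of side $1/m$. The preimage of one of them has Haar measure at least $m^{-E}$.

Fix an edge of weight $\alpha$. The character $\alpha$ carries Haar measure to Haar measure, so this preimage contains two elements on which the values of $\alpha$ differ by at least $m^{-E}/2$. Write their quotient as $\exp s$. Then all $|\delta_w|<1/m$, while $|\delta_\alpha|\ge m^{-E}/2$. For the matching of Proposition~\ref{prop:matching}, equation \eqref{eq:kappa} gives $|a_i\delta_\alpha|<2/m$. So $|a_i|\le m^E$, which proves (2).

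By (1), a bound on $V$ gives a bound on $L$. This bounds the number of edges and their lengths, and by (2) the normal degrees. So finitely many types suffice.

It remains to see that the type determines the Chern numbers. Let $U$ be the vector space of real functions $x$ on the oriented edges that satisfy $x_{\bar e}=-x_e$ and the relations \eqref{eq:matching}. It depends only on the type, and the weights define a linear map $\t\to U$. So the linear forms $x_e$ at each vertex are pairwise independent on $U$. For a homogeneous symmetric polynomial $\Phi$ of degree $n$, consider
\[
\sum_p\frac{\Phi(x_e:e\text{ leaving }p)}{\prod_{e\text{ leaving }p}x_e}.
\]
Its poles are simple, and they cancel in pairs along the edges by \eqref{eq:matching}. So it is a constant, depending only on the type. By localization, its pullback to $\t$ is the Chern number attached to $\Phi$. Finally, Chern numbers determine the complex cobordism class.
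\end{proof}

\section{Examples: projective spaces, ruled surfaces and flags}

We first explain why Theorem~\ref{th:main} is stated in terms of types. Let $T^2$ act on $\CP^3$ with weights $(0,0)$, $(1,0)$, $(0,1)$ and $(m,m)$ on the homogeneous coordinates, where $m\ge2$. These actions are GKM, have $V=1$, and have pairwise inequivalent weights. They share one type, the complete graph on four vertices with all lengths and normal degrees equal to $1$. The space $U$ of the last proof recovers the Lie algebra of the full torus $T^3$.

Next consider the $k$-th Hirzebruch surface with edge lengths $1,1,1,k+1$. It has $V=k+2$ and $L=k+4$, and two of its edges have normal degrees $\pm k$. So the linear growth of $L$ in Theorem~\ref{th:main}(1) cannot be improved, and the Betti numbers alone do not bound the normal degrees. Some hypothesis on the fixed set is also necessary. The product of $S^2$ with a surface of genus $g$, both of area $1$, has a Hamiltonian circle action and has $V=2$ for every $g$.

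\subsection{A worked example: $SU(3)/T$}

Let $\alpha_1,\alpha_2$ be the simple roots, and give the two Schubert curves positive integer areas $a$ and $b$. The graph has six vertices and nine edges, and the action is GKM but not GKM$_3$. The edges at the vertex whose weights are the positive roots are as follows.
\[
\begin{array}{c||c|c|c}
\text{weight}&\alpha_1&\alpha_2&\alpha_1+\alpha_2\\ \hline
\text{length}&a&b&a+b\\ \hline
\text{normal degrees}&(0,0)\text{ or }(1,-1)&(0,0)\text{ or }(1,-1)&(1,1)
\end{array}
\]
Here $V=3ab(a+b)$ and $L=6(a+b)$. With $\beta_e=\ell_e/2$, the right side of Theorem~\ref{th:volume} is $\frac34ab(a+b)$, exactly a quarter of the volume.

Both features of the proof of Proposition~\ref{prop:matching} are visible in the table. Along the first two edges the normal weights lie in a single class, so the matching is not unique. Along the third they lie in opposite classes. This is the configuration in which the two products of Gamma functions could cancel, and which the passage from $s$ to $2s$ is designed to handle.

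\end{document}
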